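\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\To}[1]{\Rightarrow_{#1}}

\begin{document}

\begin{center}
{\Large\bf On the Size of Graphs without Cycles of\\[3pt] Consecutive Even Lengths}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
{\bf Abstract}

\medskip

\parbox{4.6in}{\small
Verstra\"ete conjectured that a graph of order $n$ without cycles of $k$ consecutive even lengths has at most $(2k+1)(n-1)/2$ edges, with equality only if all its blocks are complete graphs of order $2k+1$. This was known for $k\le 2$. We prove the conjecture for every $k$. As a consequence, we determine the average degree which forces a cycle of length two modulo any given even number.}
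\end{center}

\bigskip

How dense must a graph be to contain cycles of all even lengths modulo a given integer? The question goes back to Burr and Erd\H{o}s~\cite{Er}, and Bollob\'as~\cite{Bo} gave the first bound for odd moduli. One way to obtain all these residues at once is to find cycles of consecutive even lengths. Following work of Bondy and Vince~\cite{BV}, H\"aggkvist and Scott~\cite{HS} found $k$ such lengths in graphs of minimum degree of order $k^2$. Verstra\"ete~\cite{V1} obtained the first linear bound. He showed that average degree $4k$ in a bipartite graph of girth $g$ forces $(g/2-1)k$ consecutive even lengths, so that average degree $8k$ forces $k$ of them in any graph. He later lowered $8k$ to $6k$~\cite{V2}.

The corresponding problem for minimum degree is well understood. Improving a theorem of Fan~\cite{Fan}, Liu and Ma~\cite{LM} proved that minimum degree $2k+1$ suffices, and $k+1$ in bipartite graphs; see also Gao, Huo, Liu and Ma~\cite{GHLM}. Passing from minimum to average degree costs a factor of two. Thus the best general bound so far, due to Lin~\cite{Lin}, requires $2k(n-k-\frac12)$ edges in a graph of order $n\ge 2k+2$, which corresponds to average degree about $4k$. Verstra\"ete~\cite[Conjecture X]{V2} conjectured that the true extremal graphs are those whose blocks are copies of $K_{2k+1}$. The case $k=1$ is classical. Gao, Li, Ma and Xie~\cite{GLMX} proved the case $k=2$, and Lin~\cite{Lin} dealt with $2k+2\le n\le 4k+1$. We prove the conjecture in full.

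\begin{theorem}\label{main}
Let $k\ge2$, and let $G$ be a graph of order $n\ge2$ which does not contain cycles of $k$ consecutive even lengths. Then
\[
e(G)\le \tfrac12(2k+1)(n-1),
\]
with equality if and only if $G$ is connected and every block of $G$ is $K_{2k+1}$.
\end{theorem}

In particular, average degree $2k+1$ forces cycles of $k$ consecutive even lengths. No smaller constant does so, as the only even cycle lengths in $K_{2k+1}$ are $4,6,\dots,2k$.

The proof in~\cite{V1} finds its cycles using two levels of a breadth-first search, and loses a constant factor in doing so. We instead contract a carefully chosen part of the neighbourhood of a root, in such a way that no density is lost. The framework is that of \cite{Fan,LM,GHLM,GLMX}: one finds paths between two roots by induction, contracting at a root, and then adjusts parity with an odd cycle. The main new ingredients are Lemma~\ref{thin}, which chooses the part to be contracted, and Claim~\ref{codeg}, which controls the edges inside the neighbourhood.

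\medskip

For a set $D$ of vertices, $N(D)$ is the set of vertices outside $D$ with a neighbour in $D$. We call these the neighbours of $D$. We write $e(D)$ for the number of edges inside $D$, $i(D)$ for the number of edges with at least one end in $D$, and $e(D,D')$ for the number of edges between disjoint sets $D$ and $D'$. We abbreviate $D\cup\{v\}$ to $D+v$. For a set $T$ of vertices of a graph $H$, let
\[
f_H(T)=e(T)+\sum_{v\notin T}\max\{e(v,T)-1,\,0\}.
\]
This is the number of edges lost when $T$ is contracted to one vertex and loops and repeated edges are removed. Our first lemma finds a set which is cheap to contract. Its proof uses the familiar device of inserting a vertex into a longest path.

\begin{lemma}\label{thin}
Let $H$ be a connected graph, and let $A$ be a non-empty set of vertices meeting every edge of $H$. Obtain $H^*$ from $H$ by subdividing once each edge inside $A$. Let $s\in V(H)$, and suppose that no path of $H^*$ starting at $s$ contains more than $m$ vertices of $A$. Then there is a non-empty set $T\subseteq A$ such that
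\[
|A|+f_H(T)\le
\begin{cases} m|T| & \text{if } s\in A,\\ (m+1)|T| & \text{if } s\notin A.\end{cases}
\]
\end{lemma}

\begin{proof}
We use induction on the order of $H$. If $s\notin A$, then every component of $H-s$ contains a neighbour of $s$, and this neighbour is in $A$. Apply the induction hypothesis to each component, starting at such a neighbour, and let $T$ be the union of the sets obtained. The vertex $s$ contributes at most $|T|$ to $f_H(T)$, so $T$ is as required.

Now let $s\in A$. The graph $H^*$ is bipartite, with $A$ as one class. We may assume that the bound $m$ is attained, by a path $P=a_1b_1a_2\dots b_{m-1}a_m$ with $a_1=s$. Let $X=V(P)\cap V(H)$, and let $H_1,\dots,H_r$ be the components of $H-X$ which meet $A$. The other components are single vertices. Adjacency below refers to $H$. The choice of $P$ has two consequences. First, $a_m$ has no neighbour in any $H_j$, or $P$ could be extended to a further vertex of $A$. Second, no $t\in A\setminus X$ is adjacent to both $a_i$ and $b_i$, or we could insert between them the vertex subdividing $a_it$, followed by $t$.

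Fix $j$. The last vertex of $X$ along $P$ with a neighbour in $H_j$ is $a_i$ or $b_i$ for some $i<m$. Let $s'$ be a neighbour of this vertex in $H_j$, chosen in $A$ if possible. No path of $H_j^*$ starting at $s'$ contains more than $m-i$ vertices of $A$. Let $T_j$ be the set given by the induction hypothesis for $H_j$, $s'$ and $m-i$. If $s'\in A$, then each vertex of $T_j$ has at most $i$ neighbours in $X$, at most one in each of the pairs $\{a_1,b_1\},\dots,\{a_i,b_i\}$. If $s'\notin A$, then the last vertex is $a_i$ and it has no neighbour in $T_j$, so each vertex of $T_j$ has at most $i-1$ neighbours in $X$. In both cases,
\[
|A\cap V(H_j)|+f_{H_j}(T_j)+e(T_j,X)\le m|T_j|.
\]

Put $T=\{a_m\}\cup T_1\cup\dots\cup T_r$. As $a_m$ has no neighbour in any $H_j$, we have $f_H(T)\le\sum_j\big(f_{H_j}(T_j)+e(T_j,X)\big)$. Since $|A\cap X|=m$, it follows that $|A|+f_H(T)\le m+m\sum_j|T_j|=m|T|$.
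\end{proof}

We turn to paths. Write $u\To{k}v$ if there are $k$ paths from $u$ to $v$ whose lengths form an arithmetic progression with difference two; for $k=0$ this is no condition. For $p,q\ge1$, if $u\To{p}v$ and $v\To{q}w$, and the two families of paths meet only in $v$, then $u\To{p+q-1}w$.

A {\em rooted graph} $G$ consists of a {\em root} $x$, a {\em sink} $y$ not adjacent to $x$, and a non-empty set $I$ of {\em inner} vertices, subject to two conditions. First, $G-y$ is simple, and each $w\in I$ is joined to $y$ by $\mu(w)\in\{0,1,2\}$ parallel edges. Second, every non-empty subset of $I$ has at least two neighbours; equivalently, $G+xy$ is 2-connected. Parallel edges are counted separately in $e$ and $i$, and all graphs other than rooted graphs and those derived from them are simple. We say that $G$ is
\begin{itemize}
\item {\em $k$-dense} if $e(G)>(k+\frac12)|I|$;
\item {\em $k$-good} if $x\To{k+1-\mu(w)}w$ in $G-y$ for some $w\in I$ with $\mu(w)\ge1$.
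\end{itemize}
If $G$ is simple and $k$-good, then $x\To{k}y$. Conversely, $G$ is $k$-good whenever $x\To{k}w$ in $G-y$ and some path from $w$ to $y$ meets these $k$ paths only in $w$.

For distinct vertices $p,q$ outside a set $D$, let $G(D;p,q)$ be the subgraph of $G$ induced by $D\cup\{p,q\}$, with any edges between $p$ and $q$ deleted. We regard $p$ as its root and $q$ as its sink. We shall also construct rooted graphs as follows.
\begin{itemize}
\item[(R)] Let $D$ induce a connected subgraph of a graph $\Gamma$, and suppose that every non-empty subset of $D$ has at least two neighbours in $\Gamma$. Add to $\Gamma[D]$ a root and a sink, each with a neighbour in $D$, so that every vertex of $D$ with a neighbour in $\Gamma-D$ is joined to at least one of them. Then every non-empty subset of $D$ still has at least two neighbours.
\end{itemize}
Indeed, $D$ is adjacent to both new vertices. A non-empty proper subset of $D$ has a neighbour in $D$, and if it has only one, then it is adjacent to a new vertex.

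\begin{lemma}\label{paths}
For every $k\ge1$, every $k$-dense rooted graph is $k$-good.
\end{lemma}

\begin{proof}
The case $k=1$ holds because a rooted graph has a path from $x$ to $y$. Let $G$ be a counterexample with $k$ least and, subject to this, with $|I|$ least. Put $c=k+\frac12$. Then every $(k-1)$-dense rooted graph is $(k-1)$-good, and every $k$-dense rooted graph smaller than $G$ is $k$-good.

\begin{claim}\label{heavy}
If $D\subseteq I$ is non-empty, then $i(D)>c|D|$. If also $D\ne I$, then $|N(D)|\ge3$.
\end{claim}

Suppose that $B$ is a subgraph of $G$ with at least two vertices. By Menger's theorem in $G+xy$, there are disjoint paths in $G$ from $x$ and $y$ to $B$, meeting $B$ only in their ends $p$ and $q$ respectively. If $B$, with any edges between $p$ and $q$ deleted, were a $k$-good rooted graph with root $p$ and sink $q$, then $G$ would be $k$-good.

Now suppose that $i(D)\le c|D|$. Then $D\neq I$ and $e(G-D)>c|I\setminus D|$. Let $B_0$ be the block of $(G-D)+xy$ containing $xy$. Summing over the blocks shows that either $e(B_0-xy)>c(|B_0|-2)$, or some other block $B$ has $e(B)>c(|B|-1)$. In the first case $B_0-xy$ is a smaller $k$-dense rooted graph. In the second, as $c>2$, the block $B$ has at least three vertices, and deleting the edges between $p$ and $q$ leaves a smaller $k$-dense rooted graph. Both contradict the previous paragraph.

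If $D\ne I$ and $D$ has only two neighbours, take $B=G[D\cup N(D)]$. Then $\{p,q\}=N(D)$, and $G(D;p,q)$ is a smaller $k$-dense rooted graph, again a contradiction. This proves Claim~\ref{heavy}.

\smallskip

It follows that $G[I]$ is connected, and that $G-x-u$ is connected for every $u\in I$.

\begin{claim}\label{simple}
$G$ is simple.
\end{claim}

Otherwise, delete one edge $wy$ for each $w$ with $\mu(w)\ge1$. At most $|I|$ edges are lost, and $I$ is still adjacent to both $x$ and $y$. By Claim~\ref{heavy}, the result is a $(k-1)$-dense rooted graph. Hence $x\To{k-1}w$ for some $w$ with $\mu(w)=2$, and $G$ is $k$-good. This proves Claim~\ref{simple}.

\smallskip

Let $A=N(x)$ and $Y=N(y)$. Claims~\ref{heavy} and~\ref{simple} give the following.
\begin{equation}\label{three}
\parbox{0.85\textwidth}{If $D\subseteq I$ has exactly three neighbours, then $G(D;p,q)$ is rooted and $(k-1)$-dense for all distinct $p,q\in N(D)$.}
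\end{equation}

\begin{claim}\label{absorb}
Let $S$ be a non-empty proper subset of $I$ such that $G[S+x]$ and $G-x-S$ are connected. Let $\partial S$ be the set of vertices of $S$ with a neighbour outside $S+x$. Then $e(S+x)+|\partial S|\le c|S|$.
\end{claim}

Otherwise some component $D$ of $G[S]$ has $e(D+x)+|D\cap\partial S|>c|D|$. This component is adjacent to $x$ and meets $\partial S$. Add to $G[D+x]$ a new sink joined to $D\cap\partial S$. By (R), we obtain a smaller $k$-dense rooted graph. So $x\To{k}w$ in $G[D+x]$ for some $w\in\partial S$, and we can continue from $w$ to $y$ through $G-x-S$. This contradiction proves Claim~\ref{absorb}.

\begin{claim}\label{cut}
Let $k\ge3$. If $D\subseteq I$ is non-empty and $|I\setminus D|\ge2$, then $D$ has at least three neighbours other than $x$.
\end{claim}

Let $D$ be a maximal set for which this fails. By Claim~\ref{heavy}, $N(D)=\{x,u,z\}$, where we may take $u\in I$. By \eqref{three}, $x\To{k-1}u$ in $G(D;x,u)$. Put $J=I\setminus(D+u)$ and $G'=G(J;u,y)$. It suffices to show that $G'$ is rooted and $(k-1)$-dense. For then $x\To{2k-3}w$ in $G-y$ for some $w\in Y$, and $2k-3\ge k$.

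If $z=y$, then $N(J)=\{x,u,y\}$ and \eqref{three} applies. So let $z\in J$, and put $S=D+u$. Every component of $G[D]$ is adjacent to $x$ and $u$, so $G[S+x]$ is connected. The graph $G-x-u$ is connected and $z$ is the only neighbour of $D$ in it, so $G-x-S$ is connected. Since $|\partial S|\ge e(D,z)+\mu(u)$, Claim~\ref{absorb} gives
\[
e(G')=e(G)-e(S+x)-e(D,z)-\mu(u)-e(x,J)>c|I|-c|S|-|J|=(c-1)|J|.
\]
In particular $|J|\ge2$, as $c-1>2$.

Suppose that a non-empty set $D'\subseteq J$ has at most one neighbour in $G'$. Then $z\in D'$, since otherwise $D'$ has at most two neighbours in $G$. Hence $D\cup D'$ has at most two neighbours other than $x$, and the maximality of $D$ gives $D'=J$. As $J$ is adjacent to $y$, it is not adjacent to $u$. But then $N(D+u)\subseteq\{x,z,y\}$, contrary to the maximality of $D$. This proves Claim~\ref{cut}.

\smallskip

Call an edge of $G[A]$ {\em isolated} if it forms a component of $G[A]$.

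\begin{claim}\label{codeg}
If $uu'$ is a non-isolated edge of $G[A]$, then $u$ and $u'$ have at least $2k-1-\mu(u)-\mu(u')$ common neighbours in $I$.
\end{claim}

Let $U=\{u,u'\}$, and let $Z\neq\emptyset$ be the set of vertices of $A\setminus U$ with a neighbour in $U$. If $v\in Z$ is adjacent to $u$, then the paths $xv$, $xu'uv$, $xu'$ and $xvuu'$ show that
\begin{equation}\label{gain}
x\To{2}v\quad\text{and}\quad x\To{2}u'\quad\text{within } \{x,u,u',v\}.
\end{equation}
The same holds with $u$ and $u'$ interchanged. If $k=2$, then \eqref{gain} and a shortest path from $\{u',v\}$ to $y$ in $G-x-u$ show that $G$ is 2-good. So let $k\ge3$, and suppose that $u$ and $u'$ have $\lambda$ common neighbours in $I$, where $\lambda+\mu(u)+\mu(u')\le 2k-2$.

The graph $W=G-x-U$ is connected, by Claim~\ref{cut}. Form $G'$ from $W$ by adding $x$ and joining it to $Z$. In passing from $G$ to $G'$, we lose the triangle $xuu'$, the edges from $U$ to $y$, at most one edge for each vertex of $I\setminus U$, and one further edge for each common neighbour. Therefore
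\[
e(G')>c|I|-(2k+1)-(|I|-2)=(c-1)(|I|-2).
\]
If $G'$ were rooted, it would be $(k-1)$-good. By \eqref{gain}, the first edge of any path from $x$ in $G'$ can be replaced by a path of length three in $G$, so $G$ would be $k$-good. Thus $G'$ is not rooted. As $W$ is connected, there is a {\em pocket}, by which we mean a non-empty set $D\subseteq I\setminus(U\cup Z)$ with exactly one neighbour in $W$.

Let $D$ be any pocket, and let $z$ be its neighbour in $W$. By Claim~\ref{cut}, every non-empty subset of $D$ has at least three neighbours in $D\cup\{z,u,u'\}$, so $G(D;u',z)$ is rooted. No vertex of $D$ is adjacent to both $x$ and $u$, so this graph is $(k-1)$-dense, and hence $(k-1)$-good. The same is true of $G(D;u,z)$. Suppose that some path in $W$ from $z$ to $y$, possibly trivial, misses a vertex $v\in Z$, say one adjacent to $u$. Combining $x\To{2}u'$ with the paths in $G(D;u',z)$ and with this path shows that $G$ is $k$-good. So for every pocket,
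\begin{equation}\label{pocket}
z\ne y,\ \text{ and every path from $z$ to $y$ in $W$ contains all of $Z$.}
\end{equation}

Fix a pocket $D$ and a path $Q$ in $W$ from its neighbour $z$ to $y$. Let $v$ be the last vertex of $Z$ on $Q$. By symmetry, assume that $v$ is adjacent to $u$. Let $E$ be the vertex set of the component of $W-v$ containing $y$, and put $J=E\setminus\{y\}$ and $F=V(W)\setminus(E+v)$. By \eqref{pocket}, $z\notin E$. Hence $D$ and the part of $Q$ before $v$ lie in $F$. It follows that $E\cap Z=\emptyset$, and that $u'\To{k-1}v$ by paths whose interiors lie in $F$. Also $J$ contains no pocket, since the neighbour of such a pocket would lie in $E$, contrary to \eqref{pocket}.

Let $w_1,\dots,w_q$ be the common neighbours of $u$ and $u'$ in $J$. Each $w_j$ lies on every path from $v$ to $y$ in $G[E+v]$. Otherwise the paths $xu'$ and $xuw_ju'$, followed by $u'\To{k-1}v$ and by a path avoiding $w_j$, would make $G$ $k$-good. Number these vertices in order along one such path, and put $w_0=v$ and $w_{q+1}=y$. For $1\le j\le q$, the vertex $w_j$ separates the earlier terms of this sequence from the later ones in $G[E+v]$.

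Suppose that $G[J\setminus\{w_1,\dots,w_q\}]$ has a component $D'$. Its neighbours in $W$ lie in $\{w_j,w_{j+1}\}$ for some $j$. As $J$ contains no pocket, $G(D';w_j,w_{j+1})$ is rooted. Each vertex of $D'$ has at most one neighbour in $\{x,u,u'\}$, so this graph is $(k-1)$-dense and hence $(k-1)$-good. Together with $x\To{2}v$, and paths from $v$ to $w_j$ and from $w_{j+1}$ to $y$, this makes $G$ $k$-good. So there is no such component, and $G[E+v]$ is just the path $w_0w_1\dots w_{q+1}$.

Claim~\ref{absorb} applies to $S=F\cup U$, because $G-x-S$ is this path and every component of $G[F]$ has a neighbour in $U+x$. Let $\varepsilon=1$ if $u'$ is adjacent to both $v$ and $y$, and let $\varepsilon=0$ otherwise. Then $e(v,S)+\mu(u')\le|\partial S|+\varepsilon$. The edges not inside $S+x$ are those from $v$ to $S$, those from $U$ to $y$, the edge $xv$, the $q+1$ edges of the path, and the $2q$ edges from $U$ to $J$. Hence
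\[
c(|S|+q+1)<e(G)\le c|S|+3q+2+\mu(u)+\varepsilon .
\]
Since $c\ge\frac72$, this forces $k=3$, $q=0$ and $\mu(u)=\varepsilon=1$.

So $Y=\{u,u',v\}$ is a triangle in $A$, and $I=Y\cup F$. Now $\lambda\le2$, and $v$ is a common neighbour of $u$ and $u'$, so at most one vertex of $F$ is adjacent to both $u$ and $u'$. For $w\in F$, let $\nu(w)\in\{0,1,2\}$ count those of the sets $\{v\}$ and $U$ in which $w$ has a neighbour. Exactly nine edges of $G$ miss $F$, so
\[
e(F+x)+\sum_{w\in F}\nu(w)\ge e(G)-10>c|F|.
\]
Some component $F'$ of $G[F]$ therefore has $e(F'+x)+\sum_{w\in F'}\nu(w)>c|F'|$.

If $F'$ is adjacent to $x$, add a new sink to $G[F'+x]$ and join each $w\in F'$ to it by $\nu(w)$ edges. By (R) and minimality, the result is 3-good. So either $x\To{3}w$ for some $w$ with a neighbour in $Y$, or $x\To{2}w$ for some $w$ with $\nu(w)=2$. In the latter case $w\To{2}v$, directly and through $U$. If $F'$ is not adjacent to $x$, then $N(F')=Y$. Take $v$ as the root of $G[F'+v]$, and join a new sink to the neighbours of $U$ in $F'$. By (R) and minimality, $v\To{3}w$ for some such neighbour $w$. We may begin these paths with $xv$ and continue them through $U$ to $y$. In every case $G$ is 3-good. This proves Claim~\ref{codeg}.

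\begin{claim}\label{contract}
Every non-empty set $T\subseteq A$ satisfies $|A|+|T\cap Y|+f_{G[I]}(T)>c|T|$.
\end{claim}

For $D\subseteq I\setminus T$, put $\omega(D)=e(D)+|D\cap N(T)|+|D\cap Y|$. Then
\[
\omega(I\setminus T)=e(G)-|A|-|T\cap Y|-f_{G[I]}(T).
\]
If the claim fails, some component $D$ of $G[I\setminus T]$ has $\omega(D)>c|D|$. The set $T'=T\cap N(D)$ is non-empty, as $G[I]$ is connected. If $D$ meets $Y$, add to $G[D+y]$ a new root joined to $D\cap N(T')$, and keep $y$ as the sink. If $D$ misses $Y$, then $|T'|\ge2$ by Claim~\ref{heavy}, and we split $T'$ as in~\cite{GLMX}. Take a shortest path in $G-x$ from $y$ to $T'$. It avoids $D$, and ends at $t$, say. Add to $G[D+t]$ a new root joined to $D\cap N(T'\setminus\{t\})$, and take $t$ as the sink.

In both cases the new graph has at least $\omega(D)$ edges. It is rooted, by Claim~\ref{heavy} and by (R) with $\Gamma=G-x$, and so it is $k$-good. A path from the new root becomes a path from $x$, longer by exactly one, on passing through a suitable vertex of $T'$ (other than $t$ in the second case). Hence $G$ is $k$-good. This proves Claim~\ref{contract}.

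\medskip

We now find a set which violates Claim~\ref{contract}. Let $H$ be the graph on $I$ consisting of those edges of $G[I]$ which meet $A$, except for the isolated edges of $G[A]$. Let $K$ be a component of $H$ which meets $A$. If $K$ contains a vertex of $A\cap Y$, let $s$ be such a vertex. Otherwise, let $s$ be the end in $K$ of a shortest path from $y$ to $K$ in $G-x$. In both cases, some path in $G-x$ from $s$ to $y$ meets $K$ only in $s$.

Suppose that a path of $K^*$ starting at $s$ contains $k$ vertices of $A$. We may take it to be $a_1b_1a_2\dots b_{k-1}a_k$, with all $a_j\in A$, preceded by $s$ if $s\notin A$. We replace each subdividing vertex $b_j$ in turn by a common neighbour of $a_j$ and $a_{j+1}$ in $I$ which is not on the current path. If $s\in A$, there are $2k-4$ vertices to avoid, and Claim~\ref{codeg} provides at least $2k-3$ common neighbours. If $s\notin A$, there are $2k-3$ vertices to avoid, but then $K$ misses $A\cap Y$ and Claim~\ref{codeg} provides at least $2k-1$. All these common neighbours lie in $K$, so we obtain a path in $K$ with $a_1,\dots,a_k$ in the same positions. Going from $x$ to $a_j$ and then along this path to $s$, for $j=1,\dots,k$, shows that $x\To{k}s$. Thus $G$ is $k$-good, a contradiction.

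So Lemma~\ref{thin} applies to $K$ with $m=k-1$. If $s\notin A$, the set it gives misses $Y$. Hence in both cases there is a non-empty set $T_K\subseteq A\cap V(K)$ with
\[
|A\cap V(K)|+|T_K\cap Y|+f_K(T_K)\le k|T_K|.
\]
Let $T$ be the union of the sets $T_K$. Restoring an isolated edge of $G[A]$ to $H$ increases $f_H(T)$ by one if both its ends are in $T$, and does not change it otherwise. The isolated edges form a matching, and edges missing $A$ have no effect. Therefore
\[
|A|+|T\cap Y|+f_{G[I]}(T)\le k|T|+\tfrac12|T|,
\]
contradicting Claim~\ref{contract}.
\end{proof}

To close the paths of Lemma~\ref{paths} into cycles of the right parity, we use a shortest odd cycle. This gives more than Theorem~\ref{main} requires.

\begin{theorem}\label{blocks}
Let $k\ge2$, and let $G\ne K_{2k+1}$ be a $2$-connected graph of order $n$ and size at least $(2k+1)(n-1)/2$. Then $G$ contains cycles of $k$ consecutive even lengths. If $G$ is not bipartite, it also contains cycles of $k$ consecutive odd lengths. If $G$ contains a triangle, it contains cycles of $2k$ consecutive lengths.
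\end{theorem}

\begin{proof}
Put $c=k+\frac12$. If $G$ is bipartite, take any edge $xy$. Then $G-xy$ is a $k$-dense rooted graph, so $x\To{k}y$ in it, and $xy$ closes these paths into cycles of $k$ consecutive even lengths.

\smallskip

Suppose next that $G$ contains a triangle, and that every edge in a triangle lies in at least $2k-1$ triangles. Then for some vertex $a$, the graph $G[N(a)]$ has a component $K$ of minimum degree at least $2k-1$. If $K$ contains a path on $2k+1$ vertices, then $G$ has cycles of lengths $3,4,\dots,2k+2$. If not, a longest path in $K$ has exactly $2k$ vertices, and each end is adjacent to all the others. These vertices span a cycle, so they form all of $K$, and $K=K_{2k}$. Thus $G$ contains $K_{2k+1}$. Since $G\neq K_{2k+1}$ is 2-connected, some path of length $\ell\ge2$ meets this clique exactly in its two ends. This gives cycles of lengths $\ell+1,\dots,\ell+2k$.

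Suppose instead that $G$ has a triangle $xuv$ in which $u$ and $v$ have at most $2k-2$ common neighbours. For a set $D$ disjoint from the triangle, put $\omega(D)=e(D+x)+|D\cap N(\{u,v\})|$. The sum of $\omega(D)$ over the components $D$ of $G-\{x,u,v\}$ is at least
\[
e(G)-3-(2k-3)\ge c(n-3)+1,
\]
so some component has $\omega(D)>c|D|$. If $D$ is adjacent to $x$, add to $G[D+x]$ a sink joined to $D\cap N(\{u,v\})$. By (R) and Lemma~\ref{paths}, $x\To{k}w$ in $G[D+x]$ for some $w$ adjacent to $u$, say. Closing these paths by $wux$ and by $wuvx$ gives $2k$ consecutive lengths. If $D$ is not adjacent to $x$, then $G(D;u,v)$ is a $k$-dense rooted graph, and we close its paths by $vu$ and by $vxu$.

\smallskip

Finally, suppose that a shortest odd cycle $C$ of $G$ has length $h\ge5$. Then $C$ is induced. Any two neighbours on $C$ of a vertex outside $C$ are at distance two on $C$, as otherwise there is a shorter odd cycle. In particular, such a vertex has at most two neighbours on $C$. Call it a {\em twin} of $r\in V(C)$ if it is adjacent to both neighbours of $r$ on $C$. The path $C-r$ has odd length, which gives the following.
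\begin{equation}\label{parity}
\parbox{0.85\textwidth}{A vertex $w\notin V(C-r)$ with a neighbour on $C-r$ is joined, along $C-r$, to the two ends of $C-r$ by paths of opposite parity. If $w$ has two neighbours at distance two along $C-r$, then $w\To{2}p$ for each end $p$, and the two progressions have opposite parity.}
\end{equation}

For a component $D$ of $G-V(C)$ and $r\in N(D)$, define $G_r(D)$ as follows. Take $G[D+r]$ with root $r$, and join each $w\in D$ to a new sink by as many edges as $w$ has neighbours on $C-r$, except that a twin of $r$ receives only one edge. This graph is rooted by (R), and its size is $i(D)$ less the number of twins of $r$ in $D$. If it is $k$-dense, then Lemma~\ref{paths} and \eqref{parity} give cycles of $k$ consecutive lengths of each parity. So assume that no $G_r(D)$ is $k$-dense.

Fix $x\in V(C)$, and let $P=C-x$ have ends $p$ and $q$. If a component $D$ is not adjacent to $x$, let $r$ be its neighbour nearest to $p$ along $P$. Then $D$ contains no twin of $r$, so $i(D)\le c|D|$. Let $F$ be the union of the components which are adjacent to $x$. It follows that
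\[
i(F)\ge c(n-1)-h-c(n-h-|F|)=c|F|+(c-1)h-c\ge c|F|+4k-3 .
\]
Since no $G_x(D)$ is $k$-dense, $F$ contains at least $4k-3\ge k$ twins of $x$. Let $X$ consist of these twins together with $x$. This is an independent set of at least $k+1$ vertices, each adjacent to $p$ and $q$.

Add to $G[F+x]$ a new root joined to $X$, and a new sink. Join each vertex of $X$ to the sink by one edge, and each other vertex by as many edges as it has neighbours on $P$. The result is rooted by (R), and has $i(F)+2>c(|F|+1)$ edges. By Lemma~\ref{paths}, there is a vertex $w$ with $\mu(w)\ge1$, and there are paths $Q_0,\dots,Q_{k-\mu(w)}$ in $G[F+x]$ from $X$ to $w$, where $Q_j$ has length $\ell+2j$ for some $\ell\ge0$. If $\ell>0$, we use \eqref{parity} to close them through $p$ and through $q$, and obtain $k$ consecutive lengths of each parity.

If $\ell=0$, then $w\in X$ and $\mu(w)=1$. Closing the paths along the whole of $P$ gives the odd lengths $h,h+2,\dots,h+2k-2$. Closing $Q_1,\dots,Q_{k-1}$ through $p$ alone gives the lengths $4,6,\dots,2k$. The path $Q_{k-1}$ has $2k-1$ vertices, at most $k$ of which are in the independent set $X$, so it misses some $x'\in X$. Closing it through $p$, $x'$ and $q$ gives the length $2k+2$.
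\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $B$ be a block of $G$ with at least two vertices. Then $B$ is an edge or is 2-connected. By Theorem~\ref{blocks}, $e(B)\le(k+\frac12)(|B|-1)$, with equality if and only if $B=K_{2k+1}$. The sum of $|B|-1$ over all blocks is $n$ less the number of components of $G$. Summing gives both the bound and the case of equality.\qed

\bigskip

Erd\H{o}s asked for the exact constants in the problem with which we began (see~\cite{GLMX}). Theorem~\ref{main} supplies them for the residue two and every even modulus. The case of modulus four is due to Gao, Li, Ma and Xie~\cite{GLMX}.

\begin{corollary}
Let $k\ge2$. Every graph of order $n$ and size greater than $(2k+1)(n-1)/2$ contains cycles of all even lengths modulo $2k$. For the residue two, this bound is best possible whenever $2k$ divides $n-1$.
\end{corollary}

\begin{proof}
Any $k$ consecutive even integers represent all even residues modulo $2k$. In a graph whose blocks are copies of $K_{2k+1}$, every cycle has length between $3$ and $2k+1$, and none of these is two modulo $2k$.
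\end{proof}

For simple graphs, Lemma~\ref{paths} gives a counterpart, in terms of size, to the path theorems of~\cite{LM,GHLM}.

\begin{corollary}
Let $x$ and $y$ be non-adjacent vertices of a graph $G$ of order $n$ such that $G+xy$ is $2$-connected. If $e(G)>(2k+1)(n-2)/2$, then $G$ contains $k$ paths from $x$ to $y$ whose lengths form an arithmetic progression with difference two.
\end{corollary}

This too is sharp for $k\geq2$. Take copies of $K_{2k}-xy$ which share only $x$ and $y$. The resulting graph has exactly $(2k+1)(n-2)/2$ edges, and its paths from $x$ to $y$ have lengths $2,3,\dots,2k-1$.

\medskip

Our proof makes no use of girth and, unlike the argument in~\cite{V1}, it does not bound the length of the shortest cycle found. When the girth and the average degree are large, far longer progressions are known: Sudakov and Verstra\"ete~\cite{SV} obtain $k^{\lfloor(g-1)/2\rfloor}$ consecutive even lengths from average degree $192(k+1)$ and girth $g$. We also leave open the best constant for odd lengths in Theorem~\ref{blocks}. Adding an edge inside the class of size $k$ of $K_{k,n-k}$ gives a 2-connected non-bipartite graph with only $k-1$ odd cycle lengths, so the optimal coefficient of $n$ lies between $k$ and $k+\frac12$.

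\end{document}
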